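\documentclass[envcountsame,envcountsect]{llncs}

\usepackage{latexsym,amsmath,amssymb}

\newcommand{\step}[1]{\xrightarrow{#1}}
\renewcommand{\top}{\mathit{top}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\push}{\mathit{push}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aopen}{\mathsf{open}}
\newcommand{\aend}{\mathsf{end}}
\newcommand{\ashow}{\mathsf{show}}
\newcommand{\atest}{\mathsf{test}}
\newcommand{\aguess}{\mathsf{guess}}
\newcommand{\astart}{\mathsf{start}}
\newcommand{\aquit}{\mathsf{quit}}

\title{Bisimilarity of Higher-Order Context-Free Processes Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  We study strong bisimilarity of higher-order context-free processes,
  i.e.\ higher-order pushdown systems with a single control state, in
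  which a push may rewrite the top symbol of both copies. At level 1
  these are the BPA processes, for which bisimilarity is decidable. Our
  main result is that it is undecidable from level 3 on: there is a
  fixed process of level 3 with a fixed configuration whose bisimulation
  class is $\Pi^0_1$-complete. We show that bisimilarity is also
  undecidable for second-order BPA with two parameters, and for systems
  of level 2 with two control states. Earlier undecidability proofs for
  higher-order pushdown bisimilarity rely on control states. We replace
  them by a process which stores a finite set, and which hides the
  difference between a member of this set and a deadlock placed after
  it. The case of level 2 with one control state is left open.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Context-free processes, also called BPA processes, are the basic model of
recursion in which a procedure returns no information to its caller.
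Although language equivalence of context-free grammars is undecidable,
bisimilarity of the associated processes is decidable. This was proved by
Baeten, Bergstra and Klop for normed processes \cite{bbk93}, and by
Christensen, H\"uttel and Stirling in general \cite{chs95}. S\'enizergues
later extended the result to pushdown systems, which have control states
\cite{sen05}.

Higher-order pushdown systems (HPDS) manipulate nested stacks, and model
programs whose procedures take other procedures as arguments \cite{knu02}.
Bouajjani and Meyer initiated their symbolic analysis with the single-state
case, which they called \emph{higher-order context-free processes} (HCFP)
\cite{bm04}. They proved that regular sets of configurations are
effectively closed under backward reachability. The restriction to one
state has since been removed \cite{ho08}, and the approach has been
extended to parity games \cite{chmos08}.

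Equivalence checking behaves differently. Broadbent and G\"oller proved
that bisimilarity is undecidable for HPDS of level 2 without silent moves
\cite{bg12}. Jan\v{c}ar and Srba gave another proof \cite{js13}. They
remarked that several control states seem unavoidable in these arguments,
and proposed stateless second-order grammars as a class to explore. For
such grammars, Stirling had obtained a decidability result in a normed and
deterministic setting \cite{sti06}. Recently, Xiao and Sun proved that
equivalence of deterministic recursion schemes is undecidable at order 4
\cite{xs26}. Their schemes have several parameters of each of several
types, and their result covers neither single-state HPDS nor order 2.

Our aim in this paper is to find out whether the theorem of Christensen,
H\"uttel and Stirling survives at higher order. We show that it does not:
undecidability does not require control states. Our contributions are the
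following.

First, and this is our main result, we prove that bisimilarity is
undecidable for HCFP of every level $n \geq 3$. In fact the process and one
of the two configurations can be fixed (Theorem~\ref{thm:main}). Hence
bisimulation classes, unlike backward reachability sets, admit no symbolic
representation with a decidable membership problem. One level higher, the
configurations can also be taken normed (Corollary~\ref{cor:normed}).

Then, we consider second-order BPA, in which process definitions take
processes as parameters. We prove that bisimilarity is undecidable with two
parameters (Theorem~\ref{thm:second}). The order is optimal, since
first-order definitions are ordinary BPA.

Furthermore, we show that two control states suffice at level 2
(Theorem~\ref{thm:two}). Among all combinations of a level and a number of
control states, this leaves only level 2 with one state, which we do not
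settle. All our results concern systems in which a higher-order push may
rewrite the top symbol of each copy. This is more liberal than the
definition in \cite{bm04}, and our proof needs it (see
Remark~\ref{rem:model}).

The three theorems come from one construction. Its outline is that of
\cite{js08,bg12,js13}: one player of the bisimulation game describes a
computation, using the technique of Defender's forcing \cite{js08}, and the
other may challenge it by comparing two words. In the earlier proofs this
comparison pops a stack while a control state determines how it is read.
Our new ingredient is a stateless prefix test. Its starting point is a
lemma of \cite{chs95}: for non-bisimilar BPA processes $\alpha$ and
$\beta$, the equation $\alpha\gamma \sim \beta\gamma$ has finitely many
solutions $\gamma$ up to bisimilarity. We use such a finite set of
solutions as a \emph{memory}, which a second-order rule can enlarge by one
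element at a time.

The paper is organized as follows. Section~\ref{sect:hcfp} defines the
model, and Section~\ref{sect:sets} presents the prefix test.
Section~\ref{sect:bisim} uses it to simulate machines and proves the main
theorem. Section~\ref{sect:lower} transfers the construction to the two
second-order models.

\section{Higher-order Context-free Processes}
\label{sect:hcfp}

We start with the data structures on which our processes operate.

\begin{definition}[Higher-order store]
  A \emph{$1$-store} over a finite alphabet $\Gamma$ is a sequence
  $[a_1 \ldots a_l]$ of $l \geq 0$ symbols of $\Gamma$. For $n \geq 2$, an
  \emph{$n$-store} is a sequence $[s_1 \ldots s_l]$ of $l \geq 1$ stores
  of level $n-1$.
\end{definition}

\noindent
The top of a store is on the left. The topmost $n$-store of an $n$-store is
the store itself, and for $k<n$ the topmost $k$-store of
$[s_1 \ldots s_l]$ is that of $s_1$. The first symbol of the topmost
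$1$-store of $s$, if there is one, is written $\top(s)$. In that case
$s\langle w\rangle$ is the store obtained by replacing this symbol with
$w \in \Gamma^*$. The set $O_n$ consists of the following operations, where
$w \in \Gamma^*$, $w' \in \Gamma^+$ and $2 \leq k \leq n$:
\begin{itemize}
\item $\push_1^w$ maps $s$ to $s\langle w\rangle$; we write $\pop_1$ for
  $\push_1^\eps$;
\item $\push_k^{w,w'}$ replaces the topmost $k$-store
  $[s_1 s_2 \ldots s_l]$ with
  $[s_1\langle w\rangle\, s_1\langle w'\rangle\, s_2 \ldots s_l]$;
\item $\pop_k$ replaces the topmost $k$-store $[s_1 s_2 \ldots s_l]$ with
  $[s_2 \ldots s_l]$, and is undefined if $l=1$.
\end{itemize}

\begin{definition}
  A \emph{higher-order context-free process} of level $n$ ($n$-HCFP) is a
  triple $\HH = (\Gamma,\Act,\Delta)$, where $\Gamma$ and $\Act$ are
  finite alphabets and $\Delta \subseteq \Gamma \times \Act \times O_n$ is
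  a finite set of rules. Its configurations are the $n$-stores over
  $\Gamma$. There is a transition $s \step{\alpha} o(s)$ whenever
  $(\top(s),\alpha,o) \in \Delta$ and $o(s)$ is defined.
\end{definition}

\begin{remark}
  \label{rem:model}
  We depart from \cite{bm04} in two ways. Rules carry actions, so that
  behaviours can be compared. Moreover, for $k \geq 2$ the push of
  \cite{bm04} is $\push_k^{a,a}$, where $a$ is the current top symbol,
  whereas we allow arbitrary $w$ and $w'$. These two words name the callee
  and the return point, as $Y$ and $Z$ do in a BPA rule
  $X \step{\alpha} YZ$. They do not provide a control state: a pop still
  passes no information to the symbol it uncovers. In a system with
  control states, $\push_k^{w,w'}$ is a fixed sequence of standard
  operations, so the known reachability algorithms apply to our model.
\end{remark}

A \emph{bisimulation} is a relation $\mathcal{R}$ between states of
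labelled transition systems such that, whenever $s \mathrel{\mathcal{R}} t$,
each transition $s \step{\alpha} s'$ is matched by some
$t \step{\alpha} t'$ with $s' \mathrel{\mathcal{R}} t'$, and conversely.
The largest bisimulation is the equivalence $\sim$, called
\emph{bisimilarity}. Bisimilar states have the same finite traces. Two
states are bisimilar if and only if, for every action, their successors by
this action represent the same $\sim$-classes.

In all the finitely described systems of this paper, every state has a
finite and computable set of transitions. Bisimilarity is then the
intersection of its finite approximants \cite{hm85}, each of which is
decidable. It therefore belongs to $\Pi^0_1$, and we only have to prove
lower bounds.

Finally, let $D$ be a set of states closed under transitions. A map
$\lambda$ from $D$ to the states of another system is an \emph{encoding} if,
for all $s \in D$ and all actions $\alpha$, it maps the set of
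$\alpha$-successors of $s$ onto the set of $\alpha$-successors of
$\lambda(s)$. The graph of an encoding is a bisimulation, so
$s \sim \lambda(s)$ for all $s \in D$.

\section{Sets of Words and Their Representation by Processes}
\label{sect:sets}

It is convenient to work first with BPA systems having infinitely many
variables. A \emph{sequential system} is a set of variables together with
rules $X \step{\alpha} \beta$, where $X$ is a variable and $\beta$ is a
word of variables. Its states are the words of variables, and such a rule
gives the transitions $X\gamma \step{\alpha} \beta\gamma$. A set $B$ of
variables is \emph{blocking} if the right-hand side of each rule of a
variable of $B$ contains a variable of $B$.

\begin{lemma}
  \label{lem:block}
  If $\beta$ contains a variable of a blocking set, then so does every
  state reachable from $\beta$, and $\beta\gamma \sim \beta$ for all
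  $\gamma$.
\end{lemma}

\begin{proof}
  The first claim follows from the definition. Since $\beta$ is not empty,
  the transitions of $\beta\gamma$ are exactly the
  $\beta\gamma \step{\alpha} \beta'\gamma$ with
  $\beta \step{\alpha} \beta'$. Hence the pairs $(\beta\gamma,\beta)$ as in
  the statement form a bisimulation. \qed
\end{proof}

Let $\Sigma$ be a finite alphabet. We use its letters as actions, together
with six fresh actions $\aopen$, $\aend$, $\ashow$, $\atest$, $\aguess$ and
$\astart$. We introduce a variable $Z$ with no rules, and three variables
$S_u$, $T_u$, $C_u$ for each $u \in \Sigma^*$. Their rules are as follows,
for all $u \in \Sigma^*$ and $x \in \Sigma$:
\begin{equation}
  \label{eq:sieve}
  \begin{gathered}
    S_{ux} \step{x} T_u, \qquad
    S_{ux} \step{x} T_u C_u, \qquad
    S_{ux} \step{x} T_u Z,
    \\
    S_\eps \step{\aend} \eps, \qquad
    T_u \step{\aopen} S_u, \qquad
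    C_u \step{\ashow} T_u Z.
  \end{gathered}
\end{equation}
The variables $Z$ and $C_u$ form a blocking set. We think of $C_u$ as a
code for the word $u$. The variable $T_u$ is $S_u$ delayed by one step, and
will let us use a single store operation per rule.

The process $S_v$ spells $v$ backwards and terminates. After the letter
which follows a prefix $u$, it may silently replace its continuation by
$C_u$ or by $Z$. A process with these two options gains nothing from having
$C_u$ rather than $Z$ as its actual continuation. In this sense $S_v$
stores the set of proper prefixes of $v$, and membership in this set is a
bisimilarity question.

\begin{proposition}[Prefix test]
  \label{prop:sieve}
  For all $u,v \in \Sigma^*$, we have $T_v C_u \sim T_v Z$ if and only if
  $u$ is a proper prefix of $v$.
\end{proposition}

\begin{proof}
  Suppose that $u$ is a proper prefix of $v$. We reason by induction on
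  $v$. Write $v = v'x$, so that $u$ is a prefix of $v'$. The only
  transition of $T_v\gamma$ leads to $S_v\gamma$, so it is enough to prove
  $S_v C_u \sim S_v Z$. All transitions of these two states are labelled
  by $x$. By Lemma~\ref{lem:block}, their successors are, up to
  bisimilarity,
  \[
  \{\, T_{v'} C_u,\ T_{v'} C_{v'},\ T_{v'} Z \,\}
  \quad\text{and}\quad
  \{\, T_{v'} C_{v'},\ T_{v'} Z \,\}
  \]
  respectively. If $u = v'$, these sets are equal. Otherwise $u$ is a
  proper prefix of $v'$, and $T_{v'} C_u \sim T_{v'} Z$ by induction
  hypothesis. In both cases $S_v C_u \sim S_v Z$.

  For the converse, define $\theta(\eps) = \aopen \cdot \aend$ and
  $\theta(vx) = \aopen \cdot x \cdot \theta(v)$. The map $\theta$ is
  injective. As $\aend$ occurs in $\theta(v)$ only in the last position,
  $\theta(v)$ is a prefix of $\theta(v')$ only if $v=v'$. An induction on
  $v$ using (\ref{eq:sieve}) gives the following facts for every $\gamma$.
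  \begin{enumerate}
  \item There is a path from $T_v\gamma$ to $\gamma$ labelled by
    $\theta(v)$.
  \item Every path of length $|\theta(v)|$ from $T_v\gamma$ is labelled by
    $\theta(v)$. It ends in a state $\beta\gamma$, where each variable of
    $\beta$ is either $Z$ or some $C_w$ with $w$ a proper prefix of $v$.
  \end{enumerate}
  By the first fact, $\theta(v) \cdot \ashow \cdot \theta(u)$ is a trace
  of $T_v C_u$. If $T_v C_u \sim T_v Z$, it is also a trace of $T_v Z$.
  Consider a corresponding path. By the second fact, and since $Z$ has no
  rules, the state reached after $\theta(v)$ begins with $C_w$ for some
  proper prefix $w$ of $v$. The next state begins with $T_w$ and has the
  trace $\theta(u)$. By the second fact again, one of $\theta(u)$ and
  $\theta(w)$ is a prefix of the other. Hence $u=w$. \qed
\end{proof}

\section{Bisimilarity Analysis}
\label{sect:bisim}

In this section we extend the rules (\ref{eq:sieve}) to a sequential system
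$\PP$ with undecidable bisimilarity. We then encode $\PP$ in a $3$-HCFP.

\subsection{Simulating Machines}

A \emph{cyclic machine} $M$ has a finite set of states $Q$, an initial
state $q_0$, a finite alphabet $\Sigma$ containing a blank $\Box$, and a
partial function $\delta$ from $Q \times \Sigma$ to $Q \times \Sigma$. Its
configurations are the pairs $(q,z)$ with $z \in \Sigma^+$, and it moves by
\[
(q,xz) \vdash (q',zy) \qquad \text{if } \delta(q,x) = (q',y).
\]
It \emph{accepts} $z \in \Sigma^+$ if the run from $(q_0,z\Box^n)$ is
finite for some $n \geq 0$.

\begin{lemma}
  \label{lem:machine}
  Some cyclic machine accepts a $\Sigma^0_1$-complete set of words.
\end{lemma}

\begin{proof}
  Fix a two-counter machine whose set of halting inputs is
  $\Sigma^0_1$-complete \cite{minsky67}. Let $\Sigma = \{\#,a,b,\Box\}$. A
  word with a single $\#$ represents the counter values given by its
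  numbers of $a$'s and $b$'s. The machine $M$ simulates one instruction
  between two consecutive readings of $\#$, during which it reads every
  other letter once. To increment the first counter, it replaces the first
  $\Box$ it reads by $a$. To decrement it, it replaces the first $a$ by
  $\Box$. The second counter is treated likewise, and all other letters
  are written back unchanged.

  When $M$ next reads $\#$, it knows whether the replacement took place. A
  failed decrement means that the counter is zero. After a failed
  increment, $M$ copies letters forever. In all other cases it selects the
  next instruction, and it stops exactly when this is the halting
  instruction. So $M$ accepts $\#a^mb^n$ if and only if the counter
  machine halts on $(m,n)$. Acceptance is clearly in $\Sigma^0_1$. \qed
\end{proof}

From now on $M$ is this machine, and $\Sigma_q$ is the set of letters $x$
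for which $\delta(q,x)$ is defined. We represent a configuration $(q,z)$ by
two words which only grow: the word $u$ read so far, and the word $v = uz$
written so far.

The system $\PP$ consists of the variables and rules of
Section~\ref{sect:sets}, and of \emph{control variables} $L_q(u,v)$,
$R_q(u,v)$, $G_q(u,v)$, $G_{q,x}(u,v)$, $L(v)$ and $R(v)$, for
$u,v \in \Sigma^*$, $q \in Q$ and $x \in \Sigma_q$. For all $q$, $u$ and
$v$, it has the rules
\begin{equation}
  \label{eq:test}
  L_q(u,v) \step{\atest} T_v C_u, \qquad
  R_q(u,v) \step{\atest} T_v Z.
\end{equation}
For all $x \in \Sigma_q$, it has the rules
\begin{equation}
  \label{eq:guess}
  \begin{gathered}
    L_q(u,v) \step{\aguess} G_{q,x}(u,v), \qquad
    R_q(u,v) \step{\aguess} G_{q,x}(u,v),
    \\
    L_q(u,v) \step{\aguess} G_q(u,v),
  \end{gathered}
\end{equation}
the last of which is present even when $\Sigma_q$ is empty. Whenever
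$\delta(q,x) = (q',y)$, it has the rules
\begin{equation}
  \label{eq:move}
  \begin{aligned}
    G_q(u,v) &\step{x} L_{q'}(ux,vy),
    \\
    G_{q,x}(u,v) &\step{x} R_{q'}(ux,vy),
    \\
    G_{q,x'}(u,v) &\step{x} L_{q'}(ux,vy)
    \qquad \text{for } x' \in \Sigma_q \setminus \{x\}.
  \end{aligned}
\end{equation}
Finally, for all $x \in \Sigma$ and $y \in \Sigma \setminus \{\Box\}$, it
has the rules
\begin{equation}
  \label{eq:input}
  \begin{gathered}
    R(v) \step{x} R(vx), \qquad
    L(v) \step{\Box} L(v\Box), \qquad
    L(v) \step{y} R(vy),
    \\
    R(v) \step{\astart} R_{q_0}(\eps,v), \qquad
    L(v) \step{\astart} L_{q_0}(\eps,v).
  \end{gathered}
\end{equation}
Rules (\ref{eq:guess}) and (\ref{eq:move}) are an instance of Defender's
forcing \cite{js08}: the player who defends bisimilarity chooses the letter
to be read. Rules (\ref{eq:test}) let the opponent check this choice. Note
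that the variables other than the $S_u$ and $T_u$ form a blocking set of
$\PP$.

\begin{proposition}
  \label{prop:sim}
  For all $z \in \Sigma^+$, we have $L(z) \sim R(z)$ if and only if $M$
  does not accept $z$.
\end{proposition}

In order to obtain the result, we show that $L_q(u,uz) \sim R_q(u,uz)$
holds exactly when the run from $(q,z)$ is infinite
(Lemmas~\ref{lem:snd} and~\ref{lem:cmpl}).

\begin{lemma}[Soundness]
  \label{lem:snd}
  Let $z \in \Sigma^+$. If $L_q(u,uz) \sim R_q(u,uz)$, then the run of $M$
  from $(q,z)$ is infinite.
\end{lemma}

\begin{proof}
  Let $v = uz$. The transition $L_q(u,v) \step{\aguess} G_q(u,v)$ must be
  matched by $R_q(u,v)$, so $G_q(u,v) \sim G_{q,x}(u,v)$ for some
  $x \in \Sigma_q$. Let $\delta(q,x) = (q',y)$. Each of these two states
  has a single $x$-successor, hence
  \[
  L_{q'}(ux,vy) \sim R_{q'}(ux,vy).
  \]
  Comparing the $\atest$-successors of this pair gives
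  $T_{vy} C_{ux} \sim T_{vy} Z$. By Proposition~\ref{prop:sieve}, $ux$ is
  a prefix of $uzy$. As $z$ is not empty, $z = xz'$ for some $z'$.
  Therefore $(q,z) \vdash (q',z'y)$ and $vy = (ux)(z'y)$. The hypothesis
  of the lemma thus holds again for $q'$, $ux$ and $z'y$. Repeating the
  argument yields an infinite run. \qed
\end{proof}

\begin{lemma}[Completeness]
  \label{lem:cmpl}
  If the run of $M$ from $(q,z)$ is infinite, then
  $L_q(u,uz) \sim R_q(u,uz)$ for all $u \in \Sigma^*$.
\end{lemma}

\begin{proof}
  Let $\mathcal{R}$ consist of $\sim$ and of all the pairs
  \[
  \big(L_q(u,uz),\,R_q(u,uz)\big)
  \quad\text{and}\quad
  \big(G_q(u,uz),\,G_{q,x}(u,uz)\big)
  \]
  such that the run from $(q,z)$ is infinite and $x$ is the first letter
  of $z$. This letter belongs to $\Sigma_q$, since $(q,z)$ has a
  successor. We check that $\mathcal{R}$ is a bisimulation.

  Consider a pair of the first kind. Its $\atest$-successors are bisimilar
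  by Proposition~\ref{prop:sieve}, because $u$ is a proper prefix of $uz$.
  A transition to some $G_{q,x'}(u,uz)$ is available on both sides. The
  remaining transition, to $G_q(u,uz)$, is matched by the transition to
  $G_{q,x}(u,uz)$, which gives a pair of the second kind.

  In a pair of the second kind, both states have exactly one successor for
  each action in $\Sigma_q$, and no other transitions. For actions other
  than $x$, the two successors are equal. Write $z = xz'$ and
  $\delta(q,x) = (q',y)$. The $x$-successors are $L_{q'}(ux,uxz'y)$ and
  $R_{q'}(ux,uxz'y)$. They form a pair of the first kind, since the run
  from $(q',z'y)$ is infinite. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:sim}]
  Both $L(v)$ and $R(v)$ have exactly one successor for each action in
  $\Sigma \cup \{\astart\}$, and no other transitions. If
  $L(z) \sim R(z)$, then following the actions $\Box^n\,\astart$ shows that
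  $L_{q_0}(\eps,z\Box^n) \sim R_{q_0}(\eps,z\Box^n)$ for all $n$. By
  Lemma~\ref{lem:snd}, $M$ does not accept $z$. Conversely, if $M$ does
  not accept $z$, then by Lemma~\ref{lem:cmpl} the pairs
  $(L(z\Box^n),R(z\Box^n))$, together with $\sim$, form a bisimulation.
  \qed
\end{proof}

\subsection{Processes of Level 3}

We can now state our main result.

\begin{theorem}
  \label{thm:main}
  There are a $3$-HCFP $\HH$ and a store $s_0$ such that the set
  $\{\,s \mid s \sim s_0\,\}$ is $\Pi^0_1$-complete. In particular,
  bisimilarity of $n$-HCFP is undecidable for every $n \geq 3$.
\end{theorem}

A variable of $\PP$ is indexed by at most two words. We represent it by a
$2$-store, keeping one word inside the topmost $1$-store and the other in
the top symbols of the remaining $1$-stores. Level 3 then provides
sequential composition.

The alphabet $\Gamma$ contains $\bot$ and $Z$; the symbols $T^{(i)}$,
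$C^{(i)}$ and $x^{(i)}$, for $i \in \{1,2\}$ and $x \in \Sigma$; and the
\emph{control symbols} $L_q$, $R_q$, $G_q$, $G_{q,x}$, $L$ and $R$. For all
$i$, $x$ and $q$, the process $\HH$ has the rules
\begin{gather*}
  \big(x^{(i)},x,\push_1^{T^{(i)}}\big), \quad
  \big(x^{(i)},x,\push_3^{T^{(i)},C^{(i)}}\big), \quad
  \big(x^{(i)},x,\push_3^{T^{(i)},Z}\big),
  \\
  \big(\bot,\aend,\pop_3\big), \quad
  \big(T^{(i)},\aopen,\pop_i\big), \quad
  \big(C^{(i)},\ashow,\push_3^{T^{(i)},Z}\big),
  \\
  \big(L_q,\atest,\push_3^{T^{(2)},C^{(1)}}\big), \quad
  \big(R_q,\atest,\push_3^{T^{(2)},Z}\big).
\end{gather*}
Each of the finitely many rule schemes in
(\ref{eq:guess})--(\ref{eq:input}) contributes one more rule, according to
the following table, where $P$ and $P'$ are control symbols.
\[
\begin{array}{l@{\qquad\quad}l}
  \text{scheme of } \PP & \text{rule of } \HH
  \\ \hline \\[-2ex]
  P(u,v) \step{\aguess} P'(u,v) & \big(P,\aguess,\push_1^{P'}\big)
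  \\[.5ex]
  P(u,v) \step{x} P'(ux,vy) & \big(P,x,\push_2^{P'x^{(1)},\,y^{(2)}}\big)
  \\[.5ex]
  P(v) \step{x} P'(vx) & \big(P,x,\push_2^{P',\,x^{(2)}}\big)
  \\[.5ex]
  P(v) \step{\astart} P'(\eps,v) & \big(P,\astart,\push_1^{P'\bot}\big)
\end{array}
\]

Let $t = [s_1 \ldots s_l]$ be a $2$-store whose $1$-stores are not empty,
with $s_1 = [a\,a_1 \ldots a_j]$. Its \emph{register $1$} is the sequence
$a_1 \ldots a_j$, and its \emph{register $2$} is the sequence
$\top(s_2) \ldots \top(s_l)$. Register $i$ \emph{holds} the word
$x_1 \ldots x_m$ if it begins with $x_m^{(i)} \ldots x_1^{(i)} \bot$. We
associate a variable $\lambda(t)$ with $t$ in the following cases:
\begin{itemize}
\item if $a$ is $\bot$ or $Z$, then $\lambda(t)$ is $S_\eps$ or $Z$
  respectively;
\item if $a$ is $x^{(i)}$, $T^{(i)}$ or $C^{(i)}$ and register $i$ holds
  $u$, then $\lambda(t)$ is $S_{ux}$, $T_u$ or $C_u$ respectively;
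\item if $a$ is $L_q$, $R_q$, $G_q$ or $G_{q,x}$ and registers $1$ and $2$
  hold $u$ and $v$, then $\lambda(t) = a(u,v)$;
\item if $a$ is $L$ or $R$ and register $2$ holds $v$, then
  $\lambda(t) = a(v)$.
\end{itemize}
A $3$-store $s = [t_1 \ldots t_r]$ is \emph{good} if the word
$\lambda(s) = \lambda(t_1) \ldots \lambda(t_r)$ is defined and contains a
variable other than the $S_u$ and $T_u$.

\begin{lemma}[Encoding]
  \label{lem:enc}
  The set of good stores is closed under transitions, every rule for the
  top symbol of a good store is applicable to it, and $\lambda$ is an
  encoding of this set in $\PP$.
\end{lemma}

\begin{proof}
  Let $s = [t_1 \ldots t_r]$ be good. By construction, the rules of $\HH$
  for $\top(s)$ correspond one to one, with the same actions, to the rules
  of $\PP$ for $\lambda(t_1)$. We check that corresponding rules have the
  same effect.

  Replacing the top symbol of a $2$-store by one symbol changes neither
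  register. The operation $\push_1^b$ replaces $t_1$ by
  $t_1\langle b\rangle$, and $\push_3^{b,c}$ replaces it by
  $t_1\langle b\rangle\,t_1\langle c\rangle$. This settles the rules for
  $x^{(i)}$ and $C^{(i)}$, and those labelled by $\atest$ or $\aguess$.

  Suppose that the top symbol is $T^{(i)}$ and that register $i$ holds
  $u$. This register is not empty, so $\pop_i$ is defined. It removes the
  first symbol of register $i$ and makes it the top symbol. If $u = \eps$,
  this symbol is $\bot$. If $u = u'x$, it is $x^{(i)}$, and register $i$
  now holds $u'$. In both cases the new $2$-store represents $S_u$.

  The operation $\push_2^{P'x^{(1)},y^{(2)}}$ puts $x^{(1)}$ in front of
  register $1$ and $y^{(2)}$ in front of register $2$. It thus turns the
  words $u$ and $v$ they hold into $ux$ and $vy$. Similarly,
  $\push_2^{P',x^{(2)}}$ turns $v$ into $vx$. After $\push_1^{P'\bot}$,
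  register $1$ holds $\eps$ and register $2$ is unchanged.

  Finally, if the top symbol is $\bot$, then $\lambda(t_1) = S_\eps$. As
  $s$ is good, $r \geq 2$, so $\pop_3$ is defined and erases $t_1$. In all
  cases the successor is good by Lemma~\ref{lem:block}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
  We add to $\HH$ a symbol $\hat{x}$ for each $x \in \Sigma$, with the
  rules
  \[
  \big(\hat{x},x,\push_2^{\eps,\,x^{(2)}}\big), \quad
  \big(\hat{x},y,\push_2^{R,\,y^{(2)}}\big) \text{ for }
  y \in \Sigma \setminus \{x\}, \quad
  \big(\hat{x},\astart,\push_1^{R_{q_0}\bot}\big).
  \]
  This does not affect Lemma~\ref{lem:enc}, since no good store has such a
  symbol on top. For $z = z_1 \ldots z_m$, let $D(v,z)$ be the set of
  $3$-stores $[t]$ such that the topmost $1$-store of $t$ is
  $[\hat{z}_1 \ldots \hat{z}_m L]$ and register $2$ of $t$ holds $v$. We
  claim that, for all $s \in D(v,z)$,
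  \[
  s \sim R(v) \iff L(vz) \sim R(vz).
  \]
  We reason by induction on $z$. If $z = \eps$, then $s$ is good and
  $\lambda(s) = L(v)$, so Lemma~\ref{lem:enc} applies. Let $z = xz'$. Both
  $s$ and $R(v)$ have exactly one successor for each action in
  $\Sigma \cup \{\astart\}$, and no other transitions. For every action
  other than $x$, the successor of $s$ is good and its image under
  $\lambda$ is the successor of $R(v)$. So $s \sim R(v)$ if and only if
  their $x$-successors are bisimilar. These are a store of $D(vx,z')$ and
  $R(vx)$, and the induction hypothesis proves the claim.

  Now let
  \[
  s_0 = \big[\,[\,[R]\,[\bot]\,]\,\big]
  \quad\text{and}\quad
  s_z = \big[\,[\,[\hat{z}_1 \ldots \hat{z}_m L]\,[\bot]\,]\,\big].
  \]
  Then $s_0 \sim R(\eps)$ and $s_z \in D(\eps,z)$. By the claim and
  Proposition~\ref{prop:sim}, for $z \in \Sigma^+$ we have $s_z \sim s_0$
  if and only if $M$ does not accept $z$. We conclude by
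  Lemma~\ref{lem:machine}. For $n>3$, use the same rules and enclose the
  stores in $n-3$ more pairs of brackets. \qed
\end{proof}

The construction depends on the deadlock $Z$. One level higher, deadlocks
can be turned into proper termination. Let $\dashv$ be a fresh symbol
without rules, and let $f_n$ be the $n$-store consisting of this symbol
inside $n$ pairs of brackets. An $n$-store is \emph{normed} if $f_n$ can be
reached from every store reachable from it.

\begin{corollary}
  \label{cor:normed}
  There is a $4$-HCFP for which bisimilarity of normed stores is
  undecidable.
\end{corollary}

\begin{proof}
  Add to $\HH$ the rule $(a,\aquit,\pop_4)$, with a fresh action $\aquit$,
  for each symbol $a \neq {\dashv}$ which has no rules. Replace each
  $3$-store $s$ by $[s\,f_3]$. A store reachable from $s_0$ or $s_z$ in
  $\HH$ is deadlocked exactly when its top symbol has no rules. On these
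  stores, the only change is therefore a $\aquit$-transition from each
  deadlock to $f_4$. Bisimulations relate deadlocks only to deadlocks, so
  bisimilarity between these stores is unchanged.

  It remains to see that each of them can reach a deadlock in $\HH$. A
  store of $D(v,z)$ leads to a good store by $\astart$, so we may reason
  in $\PP$. The variables $S_u$ and $T_u$ can terminate, hence a good
  store leads to a state beginning with $Z$, some $C_u$ or a control
  variable. A control variable either has no rules or leads to a
  $\atest$-transition, and from there to $Z$ or some $C_u$. Finally, $C_u$
  leads to a state beginning with $Z$. \qed
\end{proof}

\section{Lowering the Level}
\label{sect:lower}

In Theorem~\ref{thm:main}, two levels are used only to keep two words
apart. In this section we show that one level can be saved if two
parameters, or two control states, are available for this purpose.

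\subsection{Second-order BPA}

\begin{definition}
  A \emph{second-order BPA} has a finite set of operators, each with an
  arity. Its terms are built, modulo the monoid laws, by
  \[
  t ::= \eps \mid \varphi_i \mid t\,t \mid F(t,\ldots,t),
  \]
  where the $\varphi_i$ are parameters and $F$ is an operator. It has
  finitely many rules $F(\varphi_1,\ldots,\varphi_k) \step{\alpha} t$,
  where $t$ uses only $\varphi_1,\ldots,\varphi_k$. Its states are the
  terms without parameters, and its transitions are
  \[
  F(t_1,\ldots,t_k)\,\gamma \step{\alpha}
  t[t_1/\varphi_1,\ldots,t_k/\varphi_k]\,\gamma.
  \]
\end{definition}

\noindent
These are the outside-in macro grammars \cite{fischer68} whose right-hand
sides begin with a terminal, read as process definitions. When all arities
are $0$, we recover BPA.

\begin{theorem}
  \label{thm:second}
  There is a second-order BPA, with operators of arity at most $2$, for
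  which bisimilarity is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
  We use constants $E$ and $Z$, unary operators $A_x$ (for $x \in \Sigma$),
  $T$, $C$, $L$ and $R$, and binary operators $L_q$, $R_q$, $G_q$ and
  $G_{q,x}$. The counterpart of (\ref{eq:sieve}) and (\ref{eq:test}) is
  \begin{gather*}
    A_x(\varphi) \step{x} T(\varphi), \qquad
    A_x(\varphi) \step{x} T(\varphi)\,C(\varphi), \qquad
    A_x(\varphi) \step{x} T(\varphi)\,Z,
    \\
    E \step{\aend} \eps, \qquad
    T(\varphi) \step{\aopen} \varphi, \qquad
    C(\varphi) \step{\ashow} T(\varphi)\,Z,
    \\
    L_q(\varphi,\psi) \step{\atest} T(\psi)\,C(\varphi), \qquad
    R_q(\varphi,\psi) \step{\atest} T(\psi)\,Z.
  \end{gather*}
  The other rules are the schemes (\ref{eq:guess})--(\ref{eq:input}), in
  which we replace the arguments $u$, $v$ and $\eps$ by $\varphi$, $\psi$
  and $E$, and the arguments $ux$ and $vy$ by $A_x(\varphi)$ and
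  $A_y(\psi)$, for all letters $x$ and $y$.

  Define $\bar{\eps} = E$ and $\overline{ux} = A_x(\bar{u})$. Map the
  variables $S_u$, $T_u$, $C_u$ and $Z$ to the terms $\bar{u}$,
  $T(\bar{u})$, $C(\bar{u})$ and $Z$. Map the control variables $P(u,v)$
  and $P(v)$ to $P(\bar{u},\bar{v})$ and $P(\bar{v})$, and extend the map
  to words. The rules of a variable are sent exactly to the rule instances
  of its image, so this map is an encoding. By Proposition~\ref{prop:sim},
  for $z \in \Sigma^+$ we have $L(\bar{z}) \sim R(\bar{z})$ if and only if
  $M$ does not accept $z$. \qed
\end{proof}

\subsection{Two Control States}

An $n$-HPDS is defined like an $n$-HCFP, but with a finite set of control
states. A rule $(p,a,\alpha,p',o)$ gives the transitions
$(p,s) \step{\alpha} (p',o(s))$ such that $\top(s) = a$ and $o(s)$ is
defined.

\begin{theorem}
  \label{thm:two}
  There is a $2$-HPDS with two control states for which bisimilarity is
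  $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
  The control states are $1$ and $2$. The store symbols are $T$, $Z$,
  $C^{(1)}$, $C^{(2)}$, the control symbols, and the \emph{cells}
  $c = (c_1,c_2) \in (\Sigma \cup \{\bot\})^2$. For $i \in \{1,2\}$, the
  rules are
  \begin{gather*}
    \big(i,c,c_i,i,o\big) \quad \text{if } c_i \in \Sigma \text{ and }
    o \in \big\{\push_1^T,\ \push_2^{T,C^{(i)}},\ \push_2^{T,Z}\big\},
    \\
    \big(i,c,\aend,1,\pop_2\big) \quad \text{if } c_i = \bot,
    \\
    \big(i,T,\aopen,i,\pop_1\big), \qquad
    \big(1,C^{(i)},\ashow,i,\push_2^{T,Z}\big),
    \\
    \big(1,L_q,\atest,2,\push_2^{T,C^{(1)}}\big), \qquad
    \big(1,R_q,\atest,2,\push_2^{T,Z}\big).
  \end{gather*}
  In addition, each scheme of (\ref{eq:guess})--(\ref{eq:input}) from $P$
  to $P'$ with action $\alpha$ gives a rule $(1,P,\alpha,1,\push_1^w)$.
  Here $w$ is $P'$ followed by the cell $(x,y)$ for a scheme
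  $P(u,v) \step{x} P'(ux,vy)$, and $P'$ followed by the cell $(\bot,x)$
  for a scheme $P(v) \step{x} P'(vx)$. For $\aguess$ and $\astart$, we
  take $w = P'$.

  In a $1$-store $s = [a\,a_1 \ldots a_j]$, say that \emph{track $i$
    holds} $x_1 \ldots x_m$ if $a_1,\ldots,a_{m+1}$ are cells whose $i$-th
  components are $x_m,\ldots,x_1,\bot$. We define a variable
  $\lambda_i(s)$ as follows.
  \begin{itemize}
  \item If $a$ is a cell with $i$-th component $\bot$, then
    $\lambda_i(s) = S_\eps$.
  \item If track $i$ holds $u$, then $\lambda_i(s) = S_{ux}$ when $a$ is a
    cell with $i$-th component $x \in \Sigma$, and $\lambda_i(s) = T_u$
    when $a = T$.
  \item If $a = Z$, then $\lambda_1(s) = Z$. If $a = C^{(k)}$ and track
    $k$ holds $u$, then $\lambda_1(s) = C_u$.
  \item If tracks $1$ and $2$ hold $u$ and $v$, then
    $\lambda_1(s) = a(u,v)$ when $a$ is $L_q$, $R_q$, $G_q$ or $G_{q,x}$,
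    and $\lambda_1(s) = a(v)$ when $a$ is $L$ or $R$ and $u = \eps$.
  \end{itemize}
  We map the configuration $(i,[s_1 \ldots s_r])$ to
  $\lambda_i(s_1)\,\lambda_1(s_2) \ldots \lambda_1(s_r)$. We restrict this
  map to the configurations whose image is defined and contains a variable
  other than the $S_u$ and $T_u$.

  The rules applicable to such a configuration correspond one to one to
  the rules of the first variable of its image. Replacing the top symbol
  by one symbol changes neither track. If track $i$ holds $u$, then
  $\pop_1$ uncovers a store whose image under $\lambda_i$ is $S_u$.
  Pushing the cell $(x,y)$ with $x,y \in \Sigma$ appends $x$ and $y$ to
  the words held by the two tracks. Pushing $(\bot,x)$ appends $x$ to the
  second word and leaves the first one empty. The operation $\pop_2$ is
  used only for $S_\eps$, in which case $r \geq 2$, and it returns to
  state $1$, in which the lower stores are interpreted. As in
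  Lemma~\ref{lem:enc}, the map is therefore an encoding.

  For $P \in \{L,R\}$ and $z = z_1 \ldots z_m$, the configuration
  \[
  \big(1,\ [\,[\,P\ (\bot,z_m) \ldots (\bot,z_1)\,(\bot,\bot)\,]\,]\big)
  \]
  is mapped to $P(z)$. Proposition~\ref{prop:sim} and
  Lemma~\ref{lem:machine} conclude the proof. \qed
\end{proof}

\section{Conclusion}
\label{sect:conclu}

We have shown that the decidability of bisimilarity for context-free
processes does not extend to higher order, even in the absence of control
states. Sequential composition and nondeterminism let a process store a
finite set and test membership in it, and two growing words then suffice to
simulate a machine. For pushdown systems with the operations of
Section~\ref{sect:hcfp}, bisimilarity is decidable at level 1 \cite{sen05},
undecidable at level 2 with at least two control states, and undecidable
from level 3 on with any number of states.

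Several questions are not answered by our construction. The first is the
remaining case of $2$-HCFP. There a $1$-store acts as a single process
parameter, while our simulation needs two. The second concerns the plain
push of \cite{bm04}. Our prefix test places $C_u$ or $Z$ behind a call,
which that operation cannot do directly, and we do not know whether
bisimilarity is decidable for this restricted model.

Finally, Theorem~\ref{thm:second} uses both nondeterminism and processes
which cannot terminate. It therefore does not apply to normed second-order
BPA, nor to the long-standing equivalence problem for deterministic
pushdown automata of level 2.

\end{document}
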